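\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}
\title[Monodromy of Godeaux surfaces]{Monodromy of Godeaux surfaces and Lagrangian projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacking's correspondence sends Wahl degenerations of a surface with $p_g=q=0$ to exceptional vector bundles, taken up to monodromy. We compute the integral monodromy group of every Godeaux surface with nontrivial torsion: it consists of all isometries of $H^2(Y,\Z)$ that fix the canonical class. For these surfaces this confirms and strengthens an expectation of Kazanova. When the torsion has order at least 3, we deduce that the rank 2 correspondence becomes surjective once degenerations are replaced by Lagrangian real projective planes. For torsion of order 4 or 5, some of these planes do not come from a $\frac14(1,1)$ boundary divisor. We also obtain a divisibility condition on the negative curves of a very general Godeaux surface with torsion.
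\end{abstract}

\maketitle

\section{Introduction}

The boundary divisors of the moduli space of stable curves can be listed by looking at one smooth curve: they correspond to simple closed loops, taken up to monodromy. No such description is known for the Koll\'ar--Shepherd-Barron--Alexeev compactification of the moduli of surfaces of general type. One difficulty is that many boundary divisors parametrize surfaces with the following singularity, whose Milnor fiber is a rational homology ball.

\begin{defin}
A \emph{Wahl singularity} of index $n$ is a cyclic quotient singularity $\frac1{n^2}(1,na-1)$ with $0<a<n$ and $(a,n)=1$.
\end{defin}

Suppose that a surface $Y$ with $p_g=q=0$ has a $\Q$-Gorenstein degeneration $Y\leadsto X$, where $X$ has a single Wahl singularity of index $n$ and $H_1(X)=H_1(Y)$. Hacking \cite{Ha13} constructed from it an exceptional bundle $E$ of rank $n$ on $Y$. This defines a map
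\begin{equation}\label{corr}
\{\text{Wahl degenerations}\}\longrightarrow\{\text{exceptional bundles}\}/\sim .
\end{equation}
Here two bundles are equivalent if their slopes $c_1/\mathrm{rank}$ agree up to sign, up to $H^2(Y,\Z)$, and up to the \emph{monodromy group} $\Gamma\subset\Aut H^2(Y,\Z)$, which is generated by parallel transport in smooth families containing $Y$. So even the target of \eqref{corr} is unknown until $\Gamma$ is computed.

Kazanova \cite{Ka} studied \eqref{corr} in rank 2 for \emph{Godeaux surfaces}, the minimal surfaces of general type with $K^2=1$ and $p_g=0$. For these, $K^\perp\subset H^2(Y,\Z)$ is the lattice $-E_8$ modulo torsion. She expected $\Gamma$ to act on this lattice as the whole Weyl group $W(E_8)$. Assuming this, she showed that there are two equivalence classes in rank 2 \cite[Lemma 3.9]{Ka}. She also found that one of them comes from no boundary divisor when the torsion has order 4 or 5.

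Throughout, $T$ is the torsion subgroup of $H^2(Y,\Z)$ and $t=|T|$. The group $T$ is cyclic and $t\leqslant5$ \cite{Mi,Re}. For fixed $t$ the moduli space is irreducible, by Reid \cite{Re} if $t=3,4,5$ and by Dias and Rito \cite{DR} if $t=2$. The lattice of the classical Godeaux surface is described through explicit curves in \cite{BBS}. The closest result on monodromy that we know concerns $t=1$: Szab\'o \cite{Sz} has found by computer simply connected Godeaux surfaces with rank eight configurations of $(-2)$-curves, including $E_8$.

\subsection{Results}
Our first result is that, in the presence of torsion, the monodromy is as large as it can be. We assume from now on that $K=K_Y$ is ample.

\begin{thm}\label{intro-m}
Let $Y$ be a Godeaux surface with $t\geqslant2$. Then $\Gamma$ is the group of all automorphisms of $H^2(Y,\Z)$ that preserve $K$ and the intersection form. Thus there is an exact sequence
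\[
0\to\Hom(E_8,T)\to\Gamma\to W(E_8)\times\Aut T\to1 .
\]
The image of the diffeomorphism group of $Y$ in $\Aut H^2(Y,\Z)$ is $\{\pm1\}\times\Gamma$.
\end{thm}

Second, we return to the correspondence. Give $Y$ a K\"ahler form in the class $K$. The vanishing cycle of a $\frac14(1,1)$ degeneration with ample canonical class is a Lagrangian $\RP^2$. Its class agrees with $c_1$ of Hacking's bundle modulo 2 and torsion. It turns out that Lagrangian planes account for all the bundles, including the classes that the boundary misses. We regard $H^2(Y,\Z)/2$ as a subgroup of $H^2(Y,\Z/2)$.

\begin{thm}\label{intro-l}
Let $Y$ be a Godeaux surface with $t\geqslant3$.
\begin{enumerate}
\item[(a)] A class $w\in H^2(Y,\Z)/2$ is dual to an embedded Lagrangian $\RP^2$ if and only if $w^2\equiv1\bmod4$ and $w\neq K$.
\item[(b)] If $E$ is a $K$-stable exceptional bundle of rank 2 on $Y$, then $c_1(E)$ is dual modulo 2 to a Lagrangian $\RP^2$.
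\item[(c)] Let $t=4$ or $5$, and suppose that $w$ in (a) differs from $K$ modulo torsion. Then $w$ is not the class of the vanishing cycle of any degeneration $Y\leadsto X$ in which $K_X$ is ample and the only singularity of $X$ is a point $\frac14(1,1)$.
\end{enumerate}
For $t=2$, statement (a) holds with the possible exception of the class $K+\tau$, where $0\ne\tau\in T$.
\end{thm}

Donaldson \cite{Do} asked whether every Lagrangian sphere in a projective variety is a vanishing cycle. Part (c) shows that the analogous statement for real projective planes and $\frac14(1,1)$ boundary divisors fails on Godeaux's original surface. The Lagrangian pinwheels in a Godeaux surface found by Evans and Urz\'ua \cite{EU} are of a different nature, since their symplectic forms are not in the canonical class.

Finally, the subgroup $\Hom(E_8,T)$ of $\Gamma$ restricts the curves on $Y$. The next theorem extends \cite[Theorem 3.20]{Ka}, where $(-3)$-curves are excluded for $t=5$ by a computer calculation.

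\begin{thm}\label{intro-n}
Let $Y$ be a very general Godeaux surface with $t\geqslant2$. Every irreducible curve $C\subset Y$ with $C^2<0$ is numerically equivalent to $dK+tv$ for some $d\in\Z$ and $v\in K^\perp$. In particular $K\cdot C\geqslant2$, and if $t=3$ or $5$ then $Y$ contains no smooth rational curve.
\end{thm}

We do not treat $t=1$. We also do not decide whether the negative curves allowed by Theorem \ref{intro-n} exist.

Section 2 gives a criterion for vanishing cycles to generate a lattice over $\Z$, torsion included, and applies it for $t=4,5$. Section 3 handles $t=2,3$ by applying the criterion on a boundary divisor, where the equations are much simpler than in the interior. Section 4 proves Theorems \ref{intro-m} and \ref{intro-n}, and Section 5 proves Theorem \ref{intro-l}.

\section{Vanishing Cycles}

Homology has integer coefficients unless stated otherwise. On a smooth projective surface we identify $H_2$ with $H^2$.

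Consider a family of surfaces with a smooth fiber $S$. Take a disc in the base over which the total space is smooth and the only singular point of a fiber is one node. Transporting its vanishing sphere along any path gives a class $\delta\in H_2(S)$, which we call a \emph{vanishing cycle} of the family. By the Picard--Lefschetz formula, the reflection
\[
s_\delta(x)=x+(x\cdot\delta)\delta
\]
is a monodromy transformation. As for hypersurfaces \cite{Be}, we obtain the monodromy group from these reflections.

\begin{lem}\label{nodal}
Let a finite group $G$ act freely on a smooth irreducible variety $P$. Let $V'$ be a finite dimensional space of functions on $P$, semi-invariant for one character and without common zeros. Suppose that $\phi\colon P/G\to\Pro(V'^*)$ is birational onto its image. Suppose also that for every $c\geqslant1$ the locus where $\dim\ker d\phi=c$ has codimension greater than $c$.

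Then for $F\in V'$ outside a subset of codimension at least 2, the hypersurface $(F=0)/G$ has at most one singular point, and such a point is an ordinary double point.
\end{lem}

\begin{proof}
A singularity at a point where $\dim\ker d\phi=c$ imposes $\dim P+1-c$ linear conditions on $F$. Hence the functions that are singular somewhere on a given proper closed subset of $P$ form a set of codimension at least 2. We may therefore shrink $P$ so that $\phi$ is an embedding. The claim is then the classical description of the general tangent hyperplane, which follows from biduality; see \cite[\S2.1]{Vo}.
\end{proof}

\begin{prop}\label{generate}
Let $\cS'\to B'$ be a flat projective family of connected surfaces over a smooth irreducible variety. Let $W$ be a smooth 2-connected affine threefold with an action of a finite cyclic group $G$. Suppose that $B'$ contains an affine space $B=F_0+V$ of functions on $W$, all semi-invariant for one character. Assume the following.
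\begin{enumerate}
\item[(i)] Over $B$, the family is a compactification of the family $(F=0)/G$, $F\in B$. Each fiber $S_F$ is smooth along its curve at infinity $C_F$.
\item[(ii)] The common zero set $Z\subset W$ of $V$ is a curve containing all points with nontrivial stabilizer. The surface $(F_0=0)$ meets $Z$ transversely, at points with trivial stabilizer.
\item[(iii)] Outside a subset of codimension at least 2 in $B'$, every singular fiber has exactly one singular point, a node.
\end{enumerate}
Let $S$ be a smooth fiber over $B$, with curve at infinity $C$. Then every class in $H_2(S)$ orthogonal to the components of $C$ is an integral combination of vanishing cycles of $\cS'$.
\end{prop}

\begin{proof}
Write $p\colon\cS\to B$ for the restricted family, and $\Lambda\subset H_2(S)$ for the span of the vanishing cycles of $\cS'$. By (i) and (ii), the singular locus of $S_F$ is a compact subvariety of the affine part and avoids $Z$. So it consists of isolated hypersurface singularities. It is empty for general $F$ by Bertini's theorem.

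\emph{Step 1.} We claim that $\Lambda$ contains the second homology of the Milnor fiber of each such singular point $q$, transported to $S$ along any path.

Choose $v\in V$ with $v(q)\neq0$. Near $q$, the members of the pencil $F+\epsilon v$ are the level sets of the function $-F/v$ on a smooth threefold. Perturb this disc generically inside $B'$. By (iii), this is a Morse perturbation of the function, and each critical point is the only singular point of its fiber. The vanishing spheres of a Morse perturbation generate the homology of the Milnor fiber, which proves the claim.

\emph{Step 2.} Put $A=\Q/\Z$, so that $H^2(-,A)=\Hom(H_2(-),A)$. Let $\xi\in H^2(S,A)$ vanish on $\Lambda$. We claim that $\xi$ extends to $\cS$.

The Milnor fibers are simply connected. Hence $R^0p_*A$ and $R^1p_*A$ are locally constant. For the same reason, specialization identifies $H^2(S_F,A)$ with the group of classes on a nearby smooth fiber that vanish on the Milnor fibers.

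The fundamental group of the complement of the discriminant in $B$ is generated by meridians. A meridian changes a cycle by classes supported in Milnor fibers. By Step 1, $\xi$ is therefore invariant, and it extends uniquely to a section of $R^2p_*A$ over all of $B$. As $B$ is contractible, we have
\[
H^2(B,R^1p_*A)=H^3(B,R^0p_*A)=0 .
\]
The Leray spectral sequence now lifts this section to $H^2(\cS,A)$.

\emph{Step 3.} Consider the open subset
\[
\mathcal U=\{(q,F): q\in(W\setminus Z)/G,\ F(q)=0\}\subset\cS .
\]
It is a bundle of affine spaces over $(W\setminus Z)/G$. Since $Z$ has real codimension 4, the manifold $W\setminus Z$ is 2-connected. The group $G$ acts freely on it, so $H_2(\mathcal U)=H_2(G)=0$. Thus $\xi$ vanishes on $S\cap\mathcal U$, which is $S\setminus C$ with finitely many points removed. Hence $\xi$ vanishes on $H_2(S\setminus C)$.

This holds for every character $\xi$ of $H_2(S)/\Lambda$. So $\Lambda$ contains the image of $H_2(S\setminus C)$. By duality that image is the kernel of $H^2(S)\to H^2(C)$.
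\end{proof}

In each application, $B'$ is a Zariski open neighborhood of $B$ in a larger space of equations. We take it so small that the singular points of all fibers stay away from infinity and from the locus defining $Z$. Condition (iii) is then checked with Lemma \ref{nodal}.

\begin{prop}\label{p5}
For $t=5$, the group $K^\perp$ is generated by vanishing cycles of a family of Godeaux surfaces.
\end{prop}

\begin{proof}
These surfaces are the quotients of invariant quintics in $\Pro^3$ by $G=\Z/5$, acting by $x_j\mapsto\zeta^jx_j$ for $j=1,\dots,4$ \cite{Re}. Let $W=\C^3$ be the chart $x_1=1$, and put
\[
F_0=1+x_2^5+x_3^5+x_4^5,\qquad V=\langle x_3x_4,\ x_2^2x_4,\ x_2x_3^2\rangle .
\]
The curve at infinity is a quotient of the smooth Fermat curve, and $Z$ is the union of the three axes. This gives (i) and (ii).

Let $V'$ consist of all invariant quintics. Given distinct indices $j,k,l$, there is an invariant monomial of the form $x_lx_j^ax_k^{4-a}$. Take the two such monomials for fixed $j,k$, together with $x_j^5$ and $x_k^5$. They embed the quotient of $(x_jx_k\neq0)$ by $G$. So Lemma \ref{nodal} applies to the complement of the four coordinate points, and (iii) holds.

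Finally, $C$ is irreducible and numerically equivalent to $K$. Apply Proposition \ref{generate}.
\end{proof}

\begin{prop}\label{p4}
For $t=4$, the group $K^\perp$ is generated by vanishing cycles of a family of Godeaux surfaces.
\end{prop}

\begin{proof}
Let $G=\Z/4$ act on $\Pro(1,1,1,2,2)$, with coordinates $x_1,x_2,x_3,y_1,y_3$, by $x_j\mapsto i^jx_j$ and $y_j\mapsto i^jy_j$. The surfaces are the free quotients of complete intersections $(q_0=q_2=0)$, where $q_k$ is a quartic of weight $k$ \cite{Re}. Take
\begin{align*}
q_0&=y_1y_3+x_1^4+x_2^4+x_3^4,\\
q_2&=y_1^2+y_3^2+x_1^3x_3+x_1x_3^3+x_2^2(b_1x_1^2+b_3x_3^2).
\end{align*}
The points with nontrivial isotropy form the $(x_1,x_3)$-line, the $(y_1,y_3)$-line and the $x_2$-point. All our surfaces avoid them. The section $x_2=0$ is the curve
\[
(y_1\pm y_3)^2=-x_1x_3(x_1^2+x_3^2)\mp2(x_1^4+x_3^4).
\]
It is smooth and connected, because the two quartics on the right have eight distinct roots.

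In the chart $x_2=1$, let $W=(q_0=0)$. This is the Milnor fiber of an isolated threefold hypersurface singularity, so it is 2-connected. We have $V=\langle x_1^2,x_3^2\rangle$, and $Z$ is the curve $x_1=x_3=0$, $y_1y_3=-1$. On $Z$ the function $y_1^2+y_3^2$ has simple zeros. This gives (i) and (ii).

For (iii) we let $q_0$ and $q_2$ vary arbitrarily. Where $dq_0\neq0$, singular points of $(q_0=q_2=0)$ correspond to singular points of the hypersurface $(q_2+\lambda q_0=0)$, and nodes correspond to ordinary double points. Here $\lambda$ is a new coordinate on which a generator of $G$ acts by $-1$. We apply Lemma \ref{nodal} to these hypersurfaces in
\[
P=\{(x_1,x_3,y_1,y_3,\lambda):(x_1,x_3)\neq0\}.
\]
By symmetry we may assume $x_1\neq0$. Dividing the available monomials by $x_1^2$ gives, among others,
\[
x_1x_3,\quad \frac{y_3}{x_1},\quad \frac{\lambda}{x_1^2};\qquad
\frac{x_3^2}{x_1^2},\quad \frac{x_3y_1}{x_1^2};\qquad
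\lambda x_1^2,\quad \frac{\lambda y_1}{x_1};\qquad \frac{y_1^2}{x_1^2}.
\]
By the first three functions, a vector in $\ker d\phi$ is determined by its $x_1$ and $y_1$ components. The next pair forces it to vanish if $x_3\neq0$, and the following pair does so if $\lambda\neq0$. On the codimension 2 locus $x_3=\lambda=0$, the last function shows that the kernel has dimension at most 1, unless also $y_1=0$. So the condition on $d\phi$ holds.

At a general point these functions determine $x_1^4$, and together with $x_1$ they determine the other coordinates. Hence $\phi$ is birational on $P/G$. Again $C$ is irreducible and numerically equivalent to $K$, and Proposition \ref{generate} applies.
\end{proof}

\section{Wahl Degenerations}

In this section $t=2$ or $3$. We use surfaces with one singularity $\frac1{25}(1,9)$, built from a $(-3)$-curve and a nodal fiber on an elliptic surface. This configuration appears in the work of Rana and Urz\'ua \cite{RU}. For $t=2$ it is case A5 in the list of Dias, Rito and Urz\'ua \cite{DRU}.

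For $t=3$, let $G=\Z/3$ act on $\Pro(1,1,3,3)$, with coordinates $u,s,y_1,y_2$, with weights $0,1,1,2$. Consider the surfaces $\overline S$ given by
\begin{equation}\label{eq3}
y_1^3+y_2^3+s^9-3s^3y_1y_2+us^5y_1+u^9+u^2h=0,
\end{equation}
where $h$ is invariant of degree 7.

For $t=2$, let $G=\Z/2$ act on $\Pro(1,2,3,3,4)$, with coordinates $u,s,y_1,y_2,z$, by changing the signs of $s,y_2,z$. Consider the surfaces $\overline S$ given by
\begin{equation}\label{eq2}
\begin{aligned}
F_6&=y_1^2+y_2^2+4sz+u^6=0,\\
F_8&=z^2+s^4+sy_1y_2+us^2y_1+u^8+u^2h=0,
\end{aligned}
\end{equation}
where $h$ is invariant of degree 6.

\begin{prop}\label{elliptic}
For general $h$, the group $G$ acts freely on $\overline S$, and $\overline S/G$ has a single singular point, of type $\frac13(1,1)$. Let $S$ be its minimal resolution, $\sigma$ the exceptional $(-3)$-curve, and $f$ the strict transform of $(u=0)$. Then:
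\begin{enumerate}
\item[(a)] $p_g(S)=q(S)=0$, $K_S^2=0$ and $\pi_1(S)=G$;
\item[(b)] $f$ is a rational curve with one node, $f\equiv K_S$, and $f\cdot\sigma=1$;
\item[(c)] the group $\langle f,\sigma\rangle^\perp\subset H_2(S)$ is generated by vanishing cycles of the family obtained by varying $h$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The case $t=3$.} The fixed points of $G$ are the four coordinate points. They are avoided as long as the coefficient of $u^9$ is nonzero. The surface meets the line $u=s=0$ in three points $\frac13(1,1)$, with orbifold coordinates $u,s$. These form one orbit.

The curve $(u=0)$ is the triangle
\[
\prod_{\zeta^3=1}(\zeta y_1+\zeta^2y_2+s^3)=0 .
\]
Its sides and its vertices are permuted cyclically by $G$. At the vertices, the $u$-derivative of \eqref{eq3} is $s^5y_1\neq0$. So $S$ is smooth along $C=f\cup\sigma$ for every $h$.

Let $W=\C^3$ be the chart $u=1$. Let $F_0$ be the equation with $h=0$, and put $V=\langle s^3,y_1y_2\rangle$. Then $Z$ is the union of the two $y$-axes, on which $F_0=y_j^3+1$. This gives (i) and (ii) of Proposition \ref{generate}.

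For (iii), let $V'$ be spanned by $F_0$ and all $h$, and let $P=W\setminus Z$. The functions $1,s^3,s^2y_1,sy_2$ embed $(s\neq0)/G$. Where $s=0$, the differentials of $sy_2$, $y_1y_2$ and $F_0$ are independent except on the curve $y_1^3=y_2^3$, and there they have rank 2. So Lemma \ref{nodal} applies.

\emph{The case $t=2$.} The points with nontrivial isotropy lie on the $(u,y_1)$-line, the $(s,z)$-line and the $(y_1,y_2)$-line. The surface avoids the second line. It avoids the first if $h$ is general or vanishes on it. It meets the third in two points $\frac13(1,1)$, with orbifold coordinates $u,z$, and $G$ exchanges them.

Apart from these two points, the curve $(u=0)$ lies in the chart $s=1$. There
\[
F_6\pm2F_8=(y_1\pm y_2)^2\pm2(z\pm1)^2\qquad\text{on }u=0 .
\]
These equations define a cycle of four lines. The subgroup of $\C^*\times G$ preserving $s$ is cyclic of order 4. It permutes the lines transitively, and also the vertices. At the vertices $\partial F_6/\partial u=0$ and $\partial F_8/\partial u=y_1\neq0$, while $dF_6\ne0$. So $S$ is again smooth along $C=f\cup\sigma$.

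In the chart $u=1$, let $W=(F_6=0)$. This affine quadric is homotopy equivalent to $S^3$. Let $F_0$ be $F_8$ with $h=0$, and put $V=\langle s^2,y_2^2\rangle$. Then $Z$ consists of the two lines $s=y_2=0$, $y_1=\pm i$, on which $F_0=z^2+1$. This gives (i) and (ii).

Define $V'$ and $P$ as before. The functions $1,y_1,s^2,sy_2$ embed $(s\neq0)/G$. At points of $P$ with $s=0$ we have $y_2\neq0$, so $s,y_1,z$ are local coordinates. The differentials of $sy_2$, $y_1$ and $F_0$ are independent there except on the curve $z=0$, where they have rank 2. So Lemma \ref{nodal} gives (iii).

\emph{Both cases.} The surface $\overline S$ is a quasismooth complete intersection. So it is simply connected and has $q=0$. Adjunction gives $\omega_{\overline S}=\OO(1)$, hence $K_{\overline S}^2=t/3$ and $p_g(\overline S)=t-1$. Therefore $\overline S/G$ has $\chi(\OO)=1$ and $K^2=1/3$, and (a) follows.

The canonical class of $\overline S/G$ pulls back to $K_S+\frac13\sigma$, and $(u=0)$ pulls back to $f+\frac13\sigma$. Together with the descriptions of $(u=0)$ above, this proves (b).

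Vanishing cycles are orthogonal to $f$ and $\sigma$, so (c) follows from Proposition \ref{generate}.
\end{proof}

Blow up the node of $f$, with exceptional curve $e_1$. Then blow up one of the two points where $e_1$ meets the strict transform of $f$, with exceptional curve $e_2$. Call the resulting surface $\widehat S$. On it, the strict transforms of $\sigma,f,e_1$ form a chain $D$ with self-intersections $-3,-5,-2$. Contracting $D$ gives a projective surface $X$ with one Wahl singularity $\frac1{25}(1,9)$. The curve $f$ does not depend on $h$, so this can be done in families.

\begin{prop}\label{smoothing}
The class $K_X$ is ample and $H^2(X,T_X)=0$. A $\Q$-Gorenstein smoothing of $X$ is a Godeaux surface with torsion of order $t$.
\end{prop}

\begin{proof}
The discrepancies along $D$ are $-\frac35,-\frac45,-\frac25$, so $K_X\cdot e_2=\frac15$. From $K_S\equiv f$ we get $K_X\equiv5e_2$, and hence $K_X^2=1$. The complement of $e_2$ in $X$ is the affine surface $S\setminus C$, so every other curve meets $e_2$. Thus $K_X$ is ample.

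By \cite[Theorem 2]{LP} and Serre duality, $H^2(X,T_X)$ vanishes if
\[
H^0\big(\widehat S,\Omega^1(\log D)\otimes\omega_{\widehat S}\big)=0 .
\]
A section of this sheaf gives a $G$-invariant section $\eta$ of $\Omega^1\otimes\omega$ on $\overline S$ minus a finite set, with at most a simple pole along $(u=0)$. Use $\omega=\OO(1)$ and pass to the affine cone over $\overline S$. Then $u\eta$ is a 1-form of degree 2, defined outside codimension 2, and annihilated by contraction with the Euler vector field.

The cone is a three dimensional complete intersection with an isolated singularity. Its module of differentials has depth at least 2 at the vertex, and so it is reflexive. Hence $u\eta$ is the restriction of a polynomial 1-form of degree 2.

For $t=2$ such a form is a combination of $u\,du$ and $ds$, and the Euler condition forces it to vanish. For $t=3$ it is a multiple of $u\,ds-s\,du$. Then $\eta$ is a multiple of $d\log(s/u)\otimes s$, where $s$ is regarded as a section of $\omega_{\overline S}$. The first factor is $G$-invariant. The second is not, because $p_g(S)=0$. So $\eta=0$ in this case too.

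It follows that $X$ has a $\Q$-Gorenstein smoothing $Y$. The class $K_Y$ is ample and $K_Y^2=\chi(\OO_Y)=1$. The Milnor fiber has first homology $\Z/5$, so $H_1(Y)\to H_1(X)=G$ is surjective with kernel of order 1 or 5. Thus $q(Y)=0$, and $Y$ is a Godeaux surface. Since $|H_1(Y)|\leqslant5$, the kernel is trivial.
\end{proof}

\begin{prop}\label{p23}
For $t=2$ and $3$, the group $K^\perp\subset H^2(Y)$ is generated by classes $\delta$ with $\delta^2=-2$ and $s_\delta\in\Gamma$. These reflections come from loops in the smooth locus of the moduli stack.
\end{prop}

\begin{proof}
Since $H^2(X,T_X)=0$, the stack of stable surfaces is smooth at each of our surfaces $X$, and the singular surfaces form a smooth divisor there \cite[\S\S3--4]{Ha12}. So a loop in our family of surfaces $X$ can be pushed off this divisor to a loop based at a nearby smooth surface $Y$. The specialization map $H_2(Y)\to H_2(X)$ commutes with the monodromies of the two loops. It is injective, because the Milnor fiber has $H_2=0$.

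Let $N\subset H_2(Y)$ be the image of $H_2(S\setminus C)$. Pullback to $\widehat S$, followed by the map to $H_2(X)$, is injective on $\langle f,\sigma\rangle^\perp$. Indeed, these classes are orthogonal to the negative definite lattice spanned by the components of $D$. Therefore $N$ is isometric to $\langle f,\sigma\rangle^\perp$.

The lattice $\langle f,\sigma\rangle$ is unimodular and $b_2(S)=10$. So $N$ is unimodular of rank 8 modulo its torsion, which has order $t$. It is orthogonal to $K_Y$ because $K_S\equiv f$. Hence $N=K^\perp$.

By Proposition \ref{elliptic}(c), $N$ is generated by vanishing cycles $\delta$ of the family of surfaces $S$. The corresponding nodes lie outside $C$. So the loop defining $\delta$ acts on $H_2(X)$ by $x\mapsto x+(x\cdot\delta)\delta$. Its push-off therefore acts on $H_2(Y)$ by $s_\delta$.
\end{proof}

\section{Monodromy}

We have $H^2(Y)=\Z K\oplus K^\perp$, and we write $E_8$ for the negative definite lattice $K^\perp/T$. Let $O_K$ be the group of automorphisms of $H^2(Y)$ that preserve $K$ and the intersection form. Let $O_K^0$ be the subgroup acting trivially on $T$. It is an extension of $W(E_8)=\Aut E_8$ by the group of \emph{translations}
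\[
x\mapsto x+\varphi(\bar x),\qquad\varphi\in\Hom(E_8,T),
\]
where $\bar x$ is the projection of $x$ to $E_8$.

\begin{lem}\label{group}
Let $\Delta$ be a set of classes of square $-2$ that generates $K^\perp$. Then the reflections $s_\delta$, $\delta\in\Delta$, generate $O_K^0$.
\end{lem}

\begin{proof}
Let $\Gamma_0\subset O_K^0$ be the group that they generate. We may replace $\Delta$ by $\Gamma_0\Delta$. The image of $\Delta$ in $E_8$ is then a root subsystem whose root lattice is $E_8$, so it consists of all roots.

Lift a basis of simple roots to elements of $\Delta$. They span a complement $M$ of $T$ in $K^\perp$. Their reflections generate a copy of $W(E_8)$ preserving $M$, so all roots of $M$ lie in $\Delta$.

Any $\delta\in\Delta$ has the form $\alpha+\tau$, with $\alpha$ a root of $M$ and $\tau\in T$. The elements $\tau$ that occur generate $T$. We compute
\[
s_{\alpha+\tau}s_\alpha(x)=x-(x\cdot\alpha)\tau .
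\]
Conjugating by $W(E_8)$, we get this translation for every root $\alpha$ of $M$. Since $E_8$ is unimodular and spanned by its roots, these translations generate $\Hom(E_8,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-m}]
The moduli space is irreducible for each $t\geqslant2$, so it is enough to treat one surface for each $t$. Propositions \ref{p5}, \ref{p4} and \ref{p23}, together with Lemma \ref{group}, give $O_K^0\subset\Gamma\subset O_K$.

It remains to realize $\Aut T$, which is trivial for $t=2$. For $t=3,4,5$ the coordinates in Reid's equations are indexed by elements of $\Z/t$. (The equations for $t=3$ are reproduced in \cite[Proposition 2.7]{Ka}.) Multiplying the indices by a unit of $\Z/t$ preserves the irreducible family of equations. It normalizes the covering group, and every automorphism of that group arises in this way. Join a surface to its permuted copy by a path in the family, and return by the permutation. The resulting monodromy transformations induce all of $\Aut T$. Thus $\Gamma=O_K$.

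A diffeomorphism of $Y$ preserves the orientation, since the signature is $-7$. By Seiberg--Witten theory it sends $K$ to $\pm K$ \cite{FM}, so it acts by an element of $\{\pm1\}\times O_K$. Conversely, the elements of $\Gamma$ come from diffeomorphisms. The complex conjugate of $Y$ has the same torsion, so it is deformation equivalent to $Y$. This gives a diffeomorphism sending $K$ to $-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-n}]
There is a smooth family over a smooth irreducible variety that dominates the moduli space and whose monodromy contains $O_K^0$. For $t=4,5$ take the space of equations. For $t=2,3$ take the smooth locus of the Hilbert scheme of pluricanonical models, and use Proposition \ref{p23}.

A very general fiber $Y$ is a base change of the geometric generic fiber. The Galois group of the function field acts on $\Pic Y=H^2(Y)$ through the monodromy group, and it permutes the irreducible negative curves. So for every $\varphi\in\Hom(E_8,T)$, the class $[C]+\varphi(\overline{[C]})$ is that of an irreducible curve $C'$. Since $C\cdot C'=C^2<0$, we have $C'=C$. Hence $\varphi(\overline{[C]})=0$ for all $\varphi$, which means that $\overline{[C]}\in tE_8$.

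Write $C\equiv dK+tv$. Then $d=K\cdot C>0$ and $v^2\leqslant-2$. Adjunction gives
\[
2p_a(C)=d^2+d+2+t^2v^2 .
\]
The right side is negative if $d=1$. A smooth rational curve has negative square, so it would give $d^2+d+2\equiv0\bmod t$. This has no solution for $t=3$ or $5$.
\end{proof}

\section{Correspondence}

By Moser's theorem, the symplectic structure given by a K\"ahler form in the class $K$ does not depend on the form and is constant in families. Moreover, every element of $\Gamma$ is induced by a symplectomorphism. So the classes of Lagrangian planes form a union of $\Gamma$-orbits.

\begin{defin}
Let $w\in H^2(Y)/2$ satisfy $w^2\equiv1\bmod4$. We say that $w$ is of the \emph{first kind} if it equals $K$ modulo torsion, and of the \emph{second kind} otherwise.
\end{defin}

The classes of the first kind are $K$ and, when $t$ is even, $K+\tau$ for a generator $\tau$ of $T$. The next lemma removes the hypothesis from \cite[Lemma 3.9]{Ka} and also takes torsion into account.

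\begin{lem}\label{orbit}
If $t\geqslant2$, the classes of the second kind form a single $\Gamma$-orbit.
\end{lem}

\begin{proof}
Such a class is $K+v$, where $v\in K^\perp/2$ has $v^2\equiv0\bmod4$ and nonzero image in $E_8/2$. There are 135 possible images, and $W(E_8)$ permutes them transitively. Since the image is nonzero, translations can add any element of $T/2$ to $v$. Now apply Theorem \ref{intro-m}.
\end{proof}

\begin{lem}\label{necessary}
If $w\in H^2(Y)/2$ is dual to a Lagrangian $L\simeq\RP^2$, then $w^2\equiv1\bmod4$ and $w\neq K$.
\end{lem}

\begin{proof}
The Pontryagin square of an embedded Lagrangian surface is congruent modulo 4 to its Euler characteristic \cite{Au}. This gives the first claim.

If $w=K$, then $L$ is a characteristic surface. The Guillou--Marin congruence \cite[Theorem 6.3]{KT} gives
\[
L\cdot L-\operatorname{sign}(Y)\equiv2\beta\bmod16,
\]
where $\beta=\pm1$ is the Brown invariant of a $\mathrm{Pin}^-$ structure on $\RP^2$. The normal Euler number is $L\cdot L=-1$ and the signature is $-7$. So the left side is 6, a contradiction.
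\end{proof}

Now let $Y\leadsto X$ be a degeneration with $K_X$ ample and a single singularity $\frac14(1,1)$. Its Milnor fiber retracts to a Lagrangian $L\simeq\RP^2$; see \cite{ES}.

\begin{lem}\label{wahl}
The class of $L$ lies in $H^2(Y)/2$ if and only if $H_1(Y)=H_1(X)$. The classes in $H^2(Y)/2$ obtained in this way satisfy the following.
\begin{enumerate}
\item[(a)] For $t=2$ and $3$, a class of the second kind occurs.
\item[(b)] For $t=4$, the class $K+\tau$ occurs, and no other.
\item[(c)] For $t=5$, no class occurs.
\end{enumerate}
\end{lem}

\begin{proof}
The Bockstein of $[L]\in H_2(Y,\Z/2)$ is the image of the generator of $H_1(L)$. This image generates the kernel of $H_1(Y)\to H_1(X)$, which proves the first claim.

Suppose that the class $w$ of $L$ lies in $H^2(Y)/2$. The subgroup $H^2(X)\subset H^2(Y)$ consists of the classes that have even intersection with $w$. So $w$ is of the first kind exactly when $K$ is even on $H^2(X)$, that is, when $K_X$ is divisible by 2 in $H_2(X)$ modulo torsion.

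By \cite[Theorem 2.3]{Ka}, the minimal resolution of $X$ is an elliptic surface with two multiple fibers. Their multiplicities are $(4,4)$, $(3,3)$, $(2,6)$, $(2,4)$ or $(2,3)$, and their greatest common divisor is $|H_1(X)|$. By \cite[Proposition 4.3]{Ka}, the divisibility holds exactly for $(4,4)$ and $(2,6)$. Degenerations of types $(4,4)$, $(3,3)$ and $(2,4)$ with $H_1(Y)=H_1(X)$ exist by \cite[Propositions 2.6, 2.7, 2.9 and Remark 2.10]{Ka}. Together with Lemma \ref{necessary}, this gives (a)--(c).
\end{proof}

We find the missing planes in real loci.

\begin{prop}\label{real5}
For $t=5$, some class of the second kind is dual to a Lagrangian $\RP^2$.
\end{prop}

\begin{proof}
The real locus of the Fermat quintic is homeomorphic to $\RP^2$, since the equation can be solved uniquely for $x_4$. It is Lagrangian for the Fubini--Study form. Each of its points has two nonzero coordinates, and a nontrivial element of $G$ multiplies their ratio by a number that is not real. So the real locus is disjoint from its translates and embeds in $Y$.

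As $t$ is odd, $H^2(Y,\Z/2)=H^2(Y)/2$, and the only class of the first kind is $K$. Lemma \ref{necessary} finishes the proof.
\end{proof}

\begin{prop}\label{real4}
For $t=4$, some class of the second kind is dual to a Lagrangian $\RP^2$.
\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{p4}, and write $g$ for the generator of $G$. Put $q=x_1^4+x_2^4+x_3^4$ and $Q=(q=0)\subset\Pro^2$. Let $h$ be a general real quartic of weight 2 in $x_1,x_2,x_3$. It meets $Q$ transversely. Consider
\[
\overline Y_\epsilon:\qquad y_1y_3=q,\qquad y_1^2-y_3^2=\epsilon h .
\]
These equations are equivalent to $(y_1\pm iy_3)^2=\epsilon h\pm2iq$. For small real $\epsilon\neq0$ the surface is smooth and simply connected, and $Y=\overline Y_\epsilon/G$ is a Godeaux surface. Let $\rho\colon\overline Y_\epsilon\to\Pro^2$ be the projection to the $x$ coordinates. It has degree 4, and $K_{\overline Y_\epsilon}=\rho^*\OO(1)$.

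\emph{Step 1: the plane.} Let $R\subset\Pro^2$ be the real plane. Put $R'=gR$, the plane on which $x_1,x_3$ are real and $x_2$ is imaginary. Since $q>0$ on $R$, the real points with $y_1>0$ form a component $\overline L$ of the real locus, and $\rho$ maps it diffeomorphically to $R$.

The translate $g^2\overline L$ is the real component with $y_1<0$. The ratio $y_1/y_3$ is positive on these two planes. It is negative on $g\overline L$ and $g^3\overline L$, which lie over $R'$. So $\overline L$ embeds in $Y$. Its image is Lagrangian for a K\"ahler form in the class $K$ that is anti-invariant under complex conjugation. Since $\overline Y_\epsilon$ is simply connected, the Bockstein of the class $w$ of this image vanishes. So $w\in H^2(Y)/2$.

It remains to show that $w-K$ is not the reduction of a torsion class. For this it is enough to show that its pullback to $H^2(\overline Y_\epsilon,\Z/2)$ is nonzero. The pullback of $w$ is dual to $\bigcup_kg^k\overline L$. The pullback of $K$ is dual to $\rho^{-1}(R)$, because $R$ is dual to the hyperplane class modulo 2. Their difference is therefore dual to the cycle $A_\epsilon$ formed by the two sheets over $R$ and the two sheets over $R'$ on which $y_1/y_3<0$.

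\emph{Step 2: passing to $\epsilon=0$.} The surface $\overline Y_0$ is the union of the two double planes $S_\pm=(y_1=\pm y_3)$. Each is branched over $Q$, and they meet along $Q$. The cycles $A_\epsilon$ converge to $A_0$, the full preimage of $R+R'$ in $S_-$. It avoids $Q$, so it defines a class in $H^2(\overline Y_0,\Z/2)$. This class specializes to that of $A_\epsilon$.

Along $Q$, the family has local equation $ab=\epsilon$ where $h\neq0$. Where $h=0$ it has local equation $ab=\epsilon c$, whose Milnor fiber is contractible. So the sheaf of nearby cycles in degree 1 is the extension by zero of a local system on the connected noncompact curve $Q\setminus(h=0)$. It has no nonzero global sections. By the spectral sequence of nearby cycles, the map
\[
H^2(\overline Y_0,\Z/2)\to H^2(\overline Y_\epsilon,\Z/2)
\]
is injective. Thus it suffices to find a 2-cycle on $\overline Y_0$ that meets $A_0$ an odd number of times.

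\emph{Step 3: the cycle.} The map
\[
\RP^2\times[0,\pi/2]\to\Pro^2,\qquad((a:b:c),\theta)\mapsto(a:e^{i\theta}b:c),
\]
is a chain $M$ modulo 2 with boundary $R+R'$. It meets $Q$ transversely in the circle $\gamma$ given by $\theta=\pi/4$ and $b^4=a^4+c^4$. This circle is the entire real locus of a real curve of genus 3. If it separated $Q$, the two halves would be exchanged by conjugation, and the genus would be even. So there is a loop $\beta\subset Q$ that crosses $\gamma$ exactly once.

The del Pezzo surfaces $S_\pm$ are simply connected, so $\beta$ bounds 2-chains $D_\pm\subset S_\pm$. The chain $D_+$ misses $A_0$. Modulo 2 we obtain
\[
(D_++D_-)\cdot A_0=\rho(D_-)\cdot(R+R')=\beta\cdot M=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-l}]
The conditions in (a) are necessary by Lemma \ref{necessary}. For each $t\geqslant2$, one class of the second kind is dual to a Lagrangian $\RP^2$, by Lemma \ref{wahl}(a) and Propositions \ref{real5} and \ref{real4}. By Lemma \ref{orbit}, all classes of the second kind are. The only remaining class is $K+\tau$ for even $t$, and for $t=4$ it is realized by Lemma \ref{wahl}(b). This proves (a) and the statement about $t=2$.

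If $E$ is exceptional of rank 2, then Riemann--Roch gives $4c_2(E)-c_1(E)^2=3$. So $c_1(E)^2\equiv1\bmod4$. If $E$ is also $K$-stable, then $c_1(E)\neq K$ in $H^2(Y)/2$ by \cite[Theorem 3.12]{Ka}. So (b) follows from (a).

Part (c) is contained in Lemma \ref{wahl}(b) and (c).
\end{proof}

For $t=3$, Lemmas \ref{orbit} and \ref{wahl} show that the algebraic correspondence \eqref{corr} already reaches every $K$-stable exceptional bundle of rank 2. For $t=2$, the one class not covered above would be supplied by a degeneration of type $(2,6)$, whose existence is predicted in \cite[Remark 2.11]{Ka}.

The main question that we leave open is whether a very general Godeaux surface has any negative curve. The argument for Theorem \ref{intro-n} cannot exclude the classes $dK+tv$, because they are exactly the ones fixed by all translations.

\end{document}
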